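# A short proof of the upper large deviation principle for maximal flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Théret proved that the maximal flow through a straight cylinder of $\mathbb Z^d$ with i.i.d. capacities has an upper-tail rate function of volume order and satisfies a large deviation principle. We give a short proof of both results, based on one inequality that doubles the height of the cylinder. The proof also removes the assumption that the height grows faster than the logarithm of the width.

## 1. Introduction

### The model

Let $d\ge2$ and $D=d-1$. Give the edges of $\mathbb Z^d$ i.i.d. capacities $t(e)\in[0,\infty)$, and let $t$ have their common law. Put $S_n=\{1,\dots,n\}^D$ and, throughout, $N=n^D$. The last coordinate of a vertex is its *level*.

A *crossing* of the box $S_n\times\{0,\dots,h\}$ is a self-avoiding path in the box, from the bottom face to the top face, that meets these faces only at its endpoints. Edges lying in these two faces play no role, and we do not count them as edges of the box.

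A *flow* assigns nonnegative weights to the crossings so that the total weight through each edge $e$ is at most $t(e)$. Its *value* is the sum of the weights. A *cut* is a set of edges of the box meeting every crossing. By the max-flow min-cut theorem [FF],
$$\phi_{n,h}:=\text{largest value of a flow}=\text{smallest total capacity of a cut}.$$
This is the maximal flow of [T1, Section 2].

We recall the definition of the flow constant from [K] and [T1, Section 2]. A vertex of $S_n\times\mathbb Z$ is *lateral* if one of its first $D$ coordinates is $1$ or $n$. A cut of $S_n\times\{-k,\dots,k\}$ is *pinned* if each of its edges with two lateral endpoints joins level $0$ to level $1$. Let $\tau_{n,k}$ be the smallest capacity of a pinned cut. As $k\to\infty$ it decreases to a limit $\tau_n$. When $\mathbb Et<\infty$, the flow constant is
$$\nu=\lim_{n\to\infty}\tau_n/N\qquad\text{a.s.},$$
where the limit exists and is deterministic by the subadditive ergodic theorem [AK].

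### The theorem

For $\lambda\in\mathbb R$ define
$$I_{n,h}(\lambda)=-\frac{\log\mathbb P(\phi_{n,h}\ge\lambda N)}{Nh},\qquad J_n(\lambda)=\sup_{h\ge1}I_{n,h}(\lambda),\qquad \psi(\lambda)=\inf_{n\ge1}J_n(\lambda).$$
These functions take values in $[0,\infty]$, are nondecreasing, and vanish for $\lambda\le0$. Let $\beta$ and $\mu$ be the essential infimum and supremum of $t$.

**Theorem.**

**(a)** For every law of $t$ and every $\lambda\ge0$,
$$I_{n,h}(\lambda)\longrightarrow\psi(\lambda)\qquad\text{as }\min(n,h)\to\infty.$$
The function $\psi$ is convex. It is finite and continuous on $\{\lambda:\mathbb P(t\ge\lambda)>0\}$.

**(b)** If $\mathbb Et<\infty$, then $\psi=0$ on $[0,\nu]$.

**(c)** If $\mathbb Ee^{\theta t}<\infty$ for some $\theta>0$, then $\psi>0$ on $(\nu,\infty)$.

**(d)** Under the hypothesis of (c), and for any $h(n)\to\infty$, the variables $\phi_{n,h(n)}/N$ satisfy a large deviation principle on $[\beta,\infty)$ with speed $Nh(n)$ and good rate function $\psi$.

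The state space in (d) is the one used in [T1, Section 4]. Sending $\beta$ along each vertical column shows that $\phi_{n,h}/N\ge\beta$ almost surely.

### Previous work

Théret [T1, Theorems 2 and 3] proved these statements along sequences with $h(n)/\log n\to\infty$, with $\psi$ defined as the limit. She noted that $h(n)\to\infty$ suffices for bounded or half-Gaussian capacities, and left the general case open [T1, Remark 1].

Later work established volume-order decay, without existence of the rate, for tilted cylinders with any $h(n)\to\infty$ [T2] and for general domains [CT]. Dembin and Théret [DT] proved a large deviation principle in general domains by first proving one for streams. Their result assumes bounded capacities and a fixed macroscopic shape, so it does not contain the theorem above. I know of no proof of Théret's two theorems other than the original.

### What is new

The proof in [T1] discretises all capacities and constructs special discrete streams through a multigraph and Menger's theorem. It truncates their fluxes on both faces and proves a junction lemma. It then builds a rate function for the discretised model, and finally removes the discretisation under two competing conditions on the mesh.

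We replace all of this by Lemma 1. When only two boxes are joined, only one face has to be matched, and a small loss of flow is acceptable. It is therefore enough to round down the flux on that face. The losses are summable under repeated doubling. Since the rounded fluxes have a prescribed sum, their entropy per site is bounded independently of $n$, and the condition involving $\log n$ disappears. We also obtain the formula $\psi=\inf_n\sup_h I_{n,h}$ and a finite-size bound, (2) below, with universal constants.

The second simplification is in the lower bound of (d). We replace the geometric construction of [T1, Section 4.2] by resampling one layer of edges.

Several ideas are retained. Selecting a likely boundary condition and reflecting it comes from [T1], which adapts a method of Chow and Zhang [CZ]. The tiling and Chernoff arguments of Sections 3 and 4, and the easy cases in Section 5, are shortened versions of arguments in [T1]. Doubling with summable errors and replacing variables one at a time are standard devices. Apart from the definition of $\nu$, the only result we quote is the max-flow min-cut theorem.

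## 2. Doubling the height

**Lemma 1.** For all $n,h\ge1$, $s\ge0$ and $0<\varepsilon\le1$,
$$\mathbb P\big(\phi_{n,2h}\ge(1-\varepsilon)s\big)\ \ge\ 4^{-N/\varepsilon}\,\mathbb P(\phi_{n,h}\ge s)^2 .$$

*Proof.* We may assume $s>0$. Put $\delta=\varepsilon s/N$ and $K=\lceil N/\varepsilon\rceil-N$. Let $Z$ be the set of maps $z:S_n\to\{0,1,2,\dots\}$ with sum $K$. Then
$$|Z|=\binom{K+N-1}{N-1}\le2^{K+N-1}\le2^{N/\varepsilon}.$$
Let $A_z$ be the event that some flow in $S_n\times\{0,\dots,h\}$ delivers exactly $\delta z(x)$ to $(x,h)$ for every $x\in S_n$. This is a closed condition on the capacities.

Suppose a flow of value at least $s$ delivers $a(x)$ to $(x,h)$. The integer $\sum_x\lfloor a(x)/\delta\rfloor$ is at least $s/\delta-N=N/\varepsilon-N$, hence at least $K$. So $\delta z\le a$ for some $z\in Z$, and reducing the weights of the crossings shows that $A_z$ occurs. Thus the events $A_z$ cover $\{\phi_{n,h}\ge s\}$, and for some fixed $z$,
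$$\mathbb P(A_z)\ge2^{-N/\varepsilon}\,\mathbb P(\phi_{n,h}\ge s).$$

Let $A'_z$ be the reflection of $A_z$ in level $h$: some flow in $S_n\times\{h,\dots,2h\}$ sends exactly $\delta z(x)$ out of each $(x,h)$. The two boxes share no edges, so $A_z$ and $A_z'$ are independent. By symmetry they are equally likely.

If both occur, let $w$ and $w'$ be the two flows. Whenever crossings $\gamma,\gamma'$ of the two boxes meet at $(x,h)$ with $z(x)>0$, give their concatenation the weight $w(\gamma)w'(\gamma')/(\delta z(x))$. The weight through every edge is unchanged. We obtain a flow in the double box of value $\delta K\ge(1-\varepsilon)s$. ∎

Before iterating, we note that a cut of a horizontal slab of a box is a cut of the whole box. Using $\lfloor h/g\rfloor$ independent slabs of height $g\le h$, we get
$$\mathbb P(\phi_{n,h}\ge s)\le\mathbb P(\phi_{n,g}\ge s)^{\lfloor h/g\rfloor}.$$
Hence $\liminf_h I_{n,h}\ge I_{n,g}$ for every $g$, which means that
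$$J_n(\lambda)=\lim_{h\to\infty}I_{n,h}(\lambda).\tag{1}$$

**Corollary 2.** For all $n,h\ge1$ and $\lambda\ge0$, with $\eta=4/\sqrt h$,
$$\psi\big((1-\eta)\lambda\big)-\eta\ \le\ I_{n,h}(\lambda)\ \le\ J_n(\lambda).\tag{2}$$

*Proof.* The second inequality holds by definition. Lemma 1 with $\varepsilon=h^{-1/2}$ gives
$$I_{n,2h}\big((1-h^{-1/2})\lambda\big)\le I_{n,h}(\lambda)+h^{-1/2}.$$
Apply this at heights $h,2h,4h,\dots$. The errors $\varepsilon_i=(2^ih)^{-1/2}$, $i\ge 0$, satisfy $\sum_i\varepsilon_i\le\eta$, and so $\prod_i(1-\varepsilon_i)\ge1-\eta$. Therefore
$$I_{n,2^jh}\big((1-\eta)\lambda\big)\le I_{n,h}(\lambda)+\eta\qquad\text{for all }j.$$
Let $j\to\infty$, and use (1) and $\psi\le J_n$. ∎

## 3. Proof of (a)

By (2), the convergence follows once we know that $J_n\to\psi$ and that $\psi$ is left-continuous. The other assertions of (a) are proved along the way.

Put $q(\lambda)=-\log\mathbb P(t\ge\lambda)$, so that $J_1=q$. Maximal flows over disjoint bases are independent, and can be added to give a flow over the union. Hence, if $S_m$ is partitioned into cubes of sides $n_i$, then
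$$m^DJ_m(\lambda)\le\sum_i n_i^DJ_{n_i}(\lambda_i)\qquad\text{whenever}\qquad m^D\lambda\le\sum_in_i^D\lambda_i.\tag{3}$$
In particular $\psi\le J_m\le q$.

A *layer* is the set of $N$ vertical edges between two consecutive levels. Every layer is a cut. If $q(\lambda)=\infty$, then $t<\lambda$ and hence $\phi_{n,h}<\lambda N$ almost surely, so $J_n(\lambda)=\psi(\lambda)=\infty$ for all $n$. Thus $\psi$ is finite exactly where $q$ is.

**Convergence of $J_n$.** We may assume $q(\lambda)<\infty$. Partition $S_m$ into $\lfloor m/n\rfloor^D$ cubes of side $n$ and at most $Dnm^{D-1}$ single points. By (3),
$$J_m(\lambda)\le J_n(\lambda)+\frac{Dn}{m}\,q(\lambda).$$
So $\limsup_mJ_m(\lambda)\le\inf_nJ_n(\lambda)$, and $J_m(\lambda)\to\psi(\lambda)$.

**Convexity.** Let $\lambda\le\lambda'$ with $\psi(\lambda')<\infty$, and let $0<r<1$. Partition $S_{mn}$ into $m^D$ cubes of side $n$. Apply (3) with $\lambda_i=\lambda$ for $\lfloor rm^D\rfloor$ of them and $\lambda_i=\lambda'$ for the rest. Letting $m\to\infty$ gives
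$$\psi\big(r\lambda+(1-r)\lambda'\big)\le rJ_n(\lambda)+(1-r)J_n(\lambda').$$
Now let $n\to\infty$.

**Continuity.** On $(-\infty,\mu)$ the function $\psi$ is convex and finite, hence continuous. On $(\mu,\infty)$ it is infinite. It remains to prove left-continuity at $\mu$ when $\mu<\infty$. Since $\phi_{n,1}$ is a sum of $N$ independent capacities, Chernoff's bound gives
$$\psi(\lambda)\ge\inf_nI_{n,1}(\lambda)\ge\theta\lambda-\log\mathbb Ee^{\theta t}\qquad(\theta>0).\tag{4}$$
Let $\lambda\uparrow\mu$ and then $\theta\to\infty$. Since $\mathbb Ee^{\theta(t-\mu)}\to\mathbb P(t=\mu)$, we get $\psi(\mu-)\ge q(\mu)\ge\psi(\mu)$. Monotonicity gives equality. ∎

## 4. Proof of (b) and (c)

**(b)** Take a minimum cut of $S_n\times\{0,\dots,h\}$ and remove its edges with two lateral endpoints. Add all edges of the box with exactly one lateral endpoint, and all lateral vertical edges between levels $0$ and $1$.

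The result is still a cut. Indeed, a crossing with no lateral vertex meets a retained edge. A crossing with only lateral vertices must step from level $0$ to level $1$. Any other crossing uses an edge with exactly one lateral endpoint.

This set is therefore a pinned cut of $S_n\times\{-h,\dots,h\}$, and
$$\tau_n\le\phi_{n,h}+W,$$
where $W$ is the total capacity of a deterministic set of $O(n^{D-1}h)$ edges. Take $h=\lfloor\sqrt n\rfloor$. Then $\mathbb EW/N\to0$, so $\mathbb P(\phi_{n,h}\ge\lambda N)\to1$ for every $\lambda<\nu$. By (a), $\psi(\lambda)=0$ for these $\lambda$. Left-continuity gives $\psi(\nu)=0$. ∎

**(c)** Let $\lambda>\nu$. The layer between levels $0$ and $1$ is a pinned cut, so its capacity bounds $\tau_{n,k}$ and $\tau_n$. Thus the variables $\tau_n/N$ are uniformly integrable, and $\mathbb E\tau_n/N\to\nu$. By dominated convergence in $k$, we can fix $\ell$ and $k$ such that $Y=\tau_{\ell,k}$ has $\mathbb EY<\lambda\ell^D$. The same bound shows that $Y$ has an exponential moment. So for some small $\theta>0$,
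$$c:=\theta\lambda\ell^D-\log\mathbb Ee^{\theta Y}>0.$$

Tile $S_{m\ell}\times\{-k,\dots,k\}$ by $m^D$ translates of $S_\ell\times\{-k,\dots,k\}$, and take a minimum pinned cut in each tile. We claim that their union is a cut.

Let $U$ be the set of vertices that can be reached from the bottom of their own tile, within that tile, without using its cut. Then $U$ contains the bottom face and misses the top face. Since the cuts are pinned, moving vertically shows that a lateral vertex of a tile lies in $U$ exactly when its level is at most $0$. So no edge between two tiles leaves $U$. Every crossing must therefore leave $U$ through an edge inside a tile, and that edge belongs to the tile's cut. This proves the claim.

Consequently $\phi_{m\ell,2k}$ is stochastically dominated by a sum of $m^D$ independent copies of $Y$. Chernoff's bound gives
$$J_{m\ell}(\lambda)\ge I_{m\ell,2k}(\lambda)\ge\frac{c}{2k\ell^D}.$$
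Letting $m\to\infty$ gives $\psi(\lambda)>0$. ∎

## 5. Proof of (d)

Write $h=h(n)$ and $X=\phi_{n,h}/N$, and fix $\theta>0$ with $\mathbb Ee^{\theta t}<\infty$. The function $\psi$ is nondecreasing and left-continuous, and tends to infinity by (4). Its sublevel sets in $[\beta,\infty)$ are therefore compact.

For a nonempty closed set $C\subset[\beta,\infty)$ we have $\mathbb P(X\in C)\le\mathbb P(X\ge\min C)$ and $\psi(\min C)=\inf_C\psi$. So the upper bound follows from (a).

For the lower bound it suffices to show that
$$\mathbb P(\alpha\le X\le\alpha+\varepsilon)\ge e^{-(\psi(\alpha)+o(1))Nh}\tag{5}$$
whenever $\alpha\ge\beta$, $\varepsilon>0$ and $\psi(\alpha)<\infty$.

**Case $\psi(\alpha)>0$.** Convexity and $\psi(0)=0$ give $\psi(\alpha+\varepsilon)>\psi(\alpha)$. By (a), $\mathbb P(X\ge\alpha+\varepsilon)$ is negligible compared with $\mathbb P(X\ge\alpha)$, and (5) follows.

**Case $\psi(\alpha)=0$.** Call a layer *tame* if all its capacities are at most $\varepsilon N$. For large $n$, the probability that none of the $h$ layers is tame is at most
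$$\big(Ne^{-\theta\varepsilon N}\,\mathbb Ee^{\theta t}\big)^h\le e^{-\theta\varepsilon Nh/2}.$$
On the other hand, $\mathbb P(X\ge\alpha)=e^{-o(Nh)}$ by (a). Hence there is a deterministic layer $L$ such that the event $G=\{X\ge\alpha,\ L\text{ is tame}\}$ satisfies
$$\mathbb P(G)\ge\frac1h\Big(\mathbb P(X\ge\alpha)-e^{-\theta\varepsilon Nh/2}\Big)=e^{-o(Nh)}.$$

Replace the $N$ capacities of $L$, one at a time in a fixed order, by fresh independent copies of $t$. Let $X_i$ be the value of $X$ after $i$ replacements. Each $X_i$ has the law of $X$.

Suppose that $G$ occurs and that all the fresh capacities are at most $\beta+\varepsilon$. Then $X_0\ge\alpha$. Since $L$ is a cut, $X_N\le\beta+\varepsilon\le\alpha+\varepsilon$. Since $L$ was tame, each replacement lowers the capacity of any cut by at most $\varepsilon N$, so $X_i\ge X_{i-1}-\varepsilon$. The first $X_i$ that is at most $\alpha+\varepsilon$ therefore lies in $[\alpha,\alpha+\varepsilon]$. A union bound over $i$ gives
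$$(N+1)\,\mathbb P(\alpha\le X\le\alpha+\varepsilon)\ \ge\ \mathbb P(G)\,\mathbb P(t\le\beta+\varepsilon)^N=e^{-o(Nh)},$$
because $\mathbb P(t\le\beta+\varepsilon)>0$ and $h\to\infty$. This proves (5) and completes the proof of the Theorem. ∎

**Remark.** The remark ending Section 3 of [T1] suggests that the exponential moment in (c) is probably unnecessary. The single-column event considered there, combined with $\psi\le J_n$, shows that it is necessary. Indeed, one vertical column gives
$$\mathbb P(\phi_{n,h}\ge\lambda N)\ge\mathbb P(t\ge\lambda N)^h.$$
If $\psi(\lambda)\ge c>0$, it follows that $\mathbb P(t\ge\lambda n^D)\le e^{-cn^D}$ for every $n$. Since $(n+1)^D/n^D\to1$, we get $\mathbb Ee^{\theta t}<\infty$ for $\theta<c/\lambda$. Thus $\psi$ vanishes identically when $t$ has no exponential moment.
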